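\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\vr}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ball}{\mathbf{B}}
\newcommand{\iK}{\mathcal{K}}
\newcommand{\iFSS}{\mathcal{FSS}}
\newcommand{\iSS}{\mathcal{SS}}
\newcommand{\iIN}{\mathcal{IN}}
\newcommand{\iWK}{\mathcal{WK}}
\newcommand{\iDP}{\mathcal{DP}}
\newcommand{\iSCS}{\mathcal{SCS}}
\numberwithin{equation}{section}

\begin{document}

\title{Operator ideals and five classes of $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all inclusions between the ideals of compact, Dunford-Pettis, (finitely) strictly singular, and weakly compact operators on an arbitrary $C^*$-algebra, and compare these ideals with the inessential operators. The proof rests on a description of Dunford-Pettis operators on type $I$ algebras, and on showing that scattered algebras are subprojective, as conjectured by Oikhberg and Spinu. We also construct a finitely strictly singular operator from $B(\ell_2)$ to $\ell_2$ which is not Dunford-Pettis.
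\end{abstract}

\maketitle

\section{Introduction and main results}\label{s:intro}

Suppose $\A$ is a $C^*$-algebra. Which of the classical operator ideals in $B(\A)$ contain each other, and what do these inclusions say about $\A$? This paper deals with the following ideals.

We write $\iK$ and $\iWK$ for the compact and the weakly compact operators. An operator $T \in B(X,Y)$ is \emph{Dunford-Pettis} ($\iDP$) if $\|Tx_n\| \to 0$ for each weakly null sequence $(x_n)$. It is \emph{strictly singular} ($\iSS$) if it is bounded below on no infinite dimensional subspace, and \emph{finitely strictly singular} ($\iFSS$) if, for each $\vr>0$, the subspaces on which it is bounded below by $\vr$ have bounded dimension. It is \emph{strictly cosingular} ($\iSCS$) if $QT$ is never onto, for $Q$ a quotient map of infinite rank. Finally, it is \emph{inessential} ($\iIN$) if $I+UT$ is Fredholm for all $U \in B(Y,X)$. All of these are closed operator ideals, with $\iK \subset \iFSS \subset \iSS \subset \iIN$ and $\iSCS \subset \iIN$.

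On $C(K)$ spaces, $\iDP = \iFSS = \iSS = \iWK$ (see \cite{Pe, Lef}). The non-commutative case was taken up by Oikhberg and Spinu \cite{OS}. They showed that, on a von Neumann algebra, $\iFSS$, $\iSS$, $\iIN$ and $\iWK$ coincide if the algebra is of finite type $I$, and are pairwise distinct otherwise \cite[Theorem 3.4]{OS}. They also proved that an operator on a $C^*$-algebra is strictly singular unless it fixes $c_0$ or a complemented $\ell_2$ \cite[Theorem 4.1]{OS}, and deduced that $\iSS(\A,X) = \iWK(\A,X)$ for all $X$ exactly when $\A$ has the Dunford-Pettis Property (DPP). In \cite[Section 4]{OS2} they proved that separable scattered CCR algebras are subprojective, and conjectured that a separable $C^*$-algebra is subprojective if and only if it is scattered. Recently, Huang and Zhu \cite[Proposition 4.3]{HZ} showed that an operator between preduals of von Neumann algebras is Dunford-Pettis as soon as it fixes no copy of $\ell_2$.

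Here we extend the classification of \cite{OS} to all $C^*$-algebras, and add $\iK$ and $\iDP$ to it. The necessary background is collected in Section \ref{s:prelim}.

In Section \ref{s:DP} we refine \cite[Theorem 4.1]{OS} for type $I$ algebras. An operator on such an algebra is Dunford-Pettis if and only if it does not fix $c_0$ and is compact on each complemented copy of $\ell_2$. It is then a norm limit of operators factoring through weakly compact operators on $C(K)$ spaces (Theorem \ref{t:DP}). Section \ref{s:scat} confirms the conjecture of \cite{OS2}, without assuming separability (Theorem \ref{t:scat}).

Section \ref{s:incl} contains our main result, Theorem \ref{t:main}: the ideals on $\A$ are arranged in one of five ways. In particular, for every $C^*$-algebra $\A$,
\begin{align*}
\iFSS(\A)=\iSS(\A) &\iff \A \text{ has the DPP},\\
\iDP(\A) \subset \iFSS(\A) &\iff \A \text{ is of type } I,\\
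\iSS(\A) = \iIN(\A) \cap \iWK(\A) &\iff \A \text{ is scattered or has the DPP}.
\end{align*}
The theorem leaves one question undecided, namely whether $\iIN(\A) \subset \iWK(\A)$. We give a criterion for this when $\A$ has a complemented copy of $c_0$, and sufficient conditions in general (Proposition \ref{p:IN}). Whether the inclusion holds for all algebras of density $\aleph_1$ turns out to be independent of ZFC.

In view of \cite{HZ}, one might expect that Dunford-Pettis operators on every $C^*$-algebra can be detected on copies of $\ell_2$. Section \ref{s:example} disproves this: there is a finitely strictly singular operator from $B(\ell_2)$ to $\ell_2$ which is not Dunford-Pettis (Theorem \ref{t:example}). In Section \ref{s:prod} we characterize the algebras on which every product of two strictly singular operators is compact, a problem solved in part in \cite[Proposition 8.2]{OS}.

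Subspaces are closed and infinite dimensional, unless their dimension is given. An operator \emph{fixes} $E$ if it is an isomorphism on a subspace isomorphic to $E$. A space $X$ is \emph{subprojective} if each of its subspaces contains a subspace complemented in $X$. The unit ball of $X$ is denoted by $\ball(X)$.

\section{Preliminaries}\label{s:prelim}

\subsection{Classes of $C^*$-algebras}\label{ss:classes}
A $C^*$-algebra $\A$ is \emph{of type $I$} if the von Neumann algebra $\A^{**}$ is of type $I$. By the theorem of Glimm and Sakai, any other $C^*$-algebra has a $C^*$-subalgebra admitting the CAR algebra as a quotient (see \cite[Sections 6.7--6.8]{Ped}). A von Neumann algebra is \emph{of finite type $I$} if it is a finite direct sum of algebras $M_n(C(K_n))$. As a Banach space, it is then isomorphic to a $C(K)$ space.

$\A$ is \emph{scattered} if its self-adjoint elements have countable spectra. In this case, separable subspaces of $\A$ have separable duals, so $\A$ does not contain $\ell_1$. Otherwise, $\A$ contains an isomorphic copy of $C[0,1]$ (see \cite[Section 2.1]{OS}). By \cite[Theorem 2]{Je} (see also \cite{GK}), a scattered algebra has a continuous increasing family of closed ideals $(J_\alpha)_{\alpha \leq \gamma}$, with
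\begin{equation}\label{eq:series}
J_0 = \{0\}, \qquad J_\gamma = \A, \qquad J_{\alpha+1}/J_\alpha \cong \iK(H_\alpha)
\end{equation}
for some Hilbert spaces $H_\alpha$.

$\A$ has the \emph{DPP} if every weakly compact operator defined on $\A$ is Dunford-Pettis. This holds if and only if all irreducible representations of $\A$ are finite dimensional, and if and only if $\A$ has no complemented copy of $\ell_2$ (see \cite[Corollary 5.4]{OS} and the references there). Scattered algebras, and algebras with the DPP, are of type $I$.

\subsection{Weakly compact operators}\label{ss:WK}
We use the following results, in which $X$ is any Banach space.
\begin{enumerate}
\item[(W1)] (Pfitzner \cite{Pf}.) If a bounded set $L \subset \A^*$ is not relatively weakly compact, then there are $\psi_n \in L$ and pairwise orthogonal self-adjoint $d_n \in \ball(\A)$ with $\inf_n |\psi_n(d_n)| > 0$. Consequently, each $T \in B(\A,X) \setminus \iWK(\A,X)$ fixes $c_0$. If $\A$ is a von Neumann algebra, $T$ fixes $\ell_\infty$ (see the proof of \cite[Theorem 4.1]{OS}).
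\item[(W2)] (Jarchow \cite{Jar}.) If $T \in \iWK(\A,X)$ and $\vr>0$, then there is an operator $v$ from $\A$ to a Hilbert space with $\|Tx\| \leq \|vx\| + \vr\|x\|$ for all $x \in \A$.
\item[(W3)] $\iDP(\A,X) \subset \iSS(\A,X) \subset \iWK(\A,X)$ \cite[Corollary 5.3]{OS}.
\item[(W4)] Weakly compact operators on $C(K)$ are Dunford-Pettis and finitely strictly singular (see \cite{Lef}, \cite[Lemma 3.6]{OS}).
\end{enumerate}

\subsection{Complemented subspaces}
We record three simple facts.

\begin{remark}\label{r:pull}
Suppose $w \in B(Y,Z)$ is an isomorphism on a subspace $F$, and $Q$ is a projection of $Z$ onto $w(F)$. Then $(w|_F)^{-1}Qw$ is a projection onto $F$. Thus $F$ is complemented, and $w$ is not inessential.
\end{remark}

\begin{lemma}\label{l:l2}
Suppose $W \in \iWK(\A,X)$, $u \in B(\ell_2,\A)$, and $Wu$ is not compact. Then $u$ is an isomorphism on a subspace $F$ such that $u(F)$ is complemented in $\A$, and $W|_{u(F)}$ is not compact.
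\end{lemma}

\begin{proof}
Pick an orthonormal sequence $(e_n)$ with $\inf_n \|Wue_n\| > 0$. By (W2), $\inf_n \|vue_n\| > 0$ for some operator $v$ into a Hilbert space. The sequence $(vue_n)$ is weakly null, so we may pass to a subsequence equivalent to the $\ell_2$ basis. Then $vu$ is an isomorphism on the closed span $F$ of the remaining vectors $e_n$. Apply Remark \ref{r:pull} to $v$ and $u(F)$.
\end{proof}

\begin{lemma}\label{l:c0}
If $\ball(X^*)$ is weak$^*$ sequentially compact, then each copy of $c_0$ in $X$ contains a copy of $c_0$ complemented in $X$. This applies to scattered $C^*$-algebras.
\end{lemma}

\begin{proof}
Let $(x_n)$ be equivalent to the $c_0$ basis, with bounded biorthogonal functionals $f_n \in X^*$. We may assume that $(f_n)$ converges weak$^*$. Then $x \mapsto \sum_n (f_{2n}-f_{2n+1})(x)\, x_{2n}$ is the required projection. By \cite{HJ}, the hypothesis holds whenever separable subspaces of $X$ have separable duals.
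\end{proof}

\section{Dunford-Pettis operators on type $I$ algebras}\label{s:DP}

The goal of this section is:

\begin{theorem}\label{t:DP}
Suppose $\A$ is a $C^*$-algebra of type $I$, and $X$ is a Banach space. For $T \in B(\A,X)$, the following are equivalent:
\begin{enumerate}
\item $T$ is Dunford-Pettis.
\item $T$ does not fix $c_0$, and is compact on each complemented copy of $\ell_2$.
\item $Tu$ is compact for every $u \in B(\ell_2,\A)$.
\item $T$ is a norm limit of operators $T_2T_1$, where $T_1 \in B(\A,C(K))$, $T_2 \in \iWK(C(K),X)$, and $K$ may vary.
\end{enumerate}
Moreover, these conditions imply that $T$ is finitely strictly singular.
\end{theorem}

The main step holds in every $C^*$-algebra. It involves weak compactness of sets of absolute values, a tool familiar from the work on the DPP in \cite{CI, Bu}.

\begin{lemma}\label{l:tight}
Suppose $\A$ is a $C^*$-algebra, $T \in B(\A,X)$, and $Tu$ is compact for every $u \in B(\ell_2,\A)$. If a net of projections $p_\alpha \in \A^{**}$ increases to $1$, then
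$$
\lim_\alpha \sup_{x \in \ball(\A)} \|T^{**}(x - p_\alpha x p_\alpha)\| = 0 .
$$
\end{lemma}

\begin{proof}
Assume $\|T\| \leq 1$, and view $L = T^*(\ball(X^*))$ as a set of normal functionals on $\A^{**}$. Each $f \in L$ has a polar decomposition: $f(x) = |f|(xv)$ and $|f|(x) = f(xv^*)$, for a partial isometry $v \in \A^{**}$.

We claim that $|L| = \{|f| : f \in L\}$ is relatively weakly compact. If not, (W1) gives $\delta>0$, $f_n \in L$, and orthogonal self-adjoint $d_n \in \ball(\A)$, such that $f_n(d_nv_n^*) = |f_n|(d_n)$ has modulus greater than $\delta$. By Goldstine's Theorem, there are $b_n \in \ball(\A)$ with $|f_n(d_nb_n)| > \delta$. By orthogonality,
$$
\Big\|\sum_n a_n d_nb_n\Big\|^2 = \Big\|\sum_n |a_n|^2 b_n^*d_n^2b_n\Big\| \leq \sum_n |a_n|^2
$$
for any finite sequence of scalars. Thus $ue_n = d_nb_n$ defines a contraction $u : \ell_2 \to \A$ with $\|Tue_n\|>\delta$ for all $n$, a contradiction.

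The weak closure of $|L|$ is therefore a weakly compact set of positive functionals. By Dini's Theorem, $|f|(1-p_\alpha) \to 0$ uniformly in $f \in L$. For $x \in \ball(\A^{**})$, the Cauchy-Schwarz inequality gives
$$
|f((1-p_\alpha)x)| = \big| |f|((1-p_\alpha)xv) \big| \leq |f|(1-p_\alpha)^{1/2} .
$$
Hence $\|T^{**}((1-p_\alpha)x)\| \to 0$ uniformly on $\ball(\A^{**})$. The same argument for the opposite algebra handles $T^{**}(x(1-p_\alpha))$. It remains to note that $x - pxp = (1-p)x + px(1-p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:DP}]
$(1) \Rightarrow (2)$ is clear. If (2) holds, then $T$ is weakly compact by (W1), and Lemma \ref{l:l2} yields (3).

Suppose (3) holds. The formal identity $\ell_2 \to c_0$ is not compact, so $T$ does not fix $c_0$. Thus $T$ is weakly compact, and $T^{**} \in \iWK(\M,X)$, where $\M = \A^{**}$. As $\M$ is of type $I$, its unit is the sum of a family of orthogonal abelian projections. Let $(p_\alpha)$ be the net of finite partial sums. If $p_\alpha$ is a sum of $n$ abelian projections, then the irreducible representations of $p_\alpha \M p_\alpha$ have dimension at most $n$. So $p_\alpha \M p_\alpha$ is of finite type $I$, hence isomorphic to a $C(K)$ space. By Lemma \ref{l:tight}, the operators $x \mapsto T^{**}(p_\alpha x p_\alpha)$ converge to $T$ in norm. This is (4).

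Finally, $\iDP$ and $\iFSS$ are closed ideals. By (W4), condition (4) implies both (1) and the last assertion.
\end{proof}

Strictly singular operators between Hilbert spaces are compact. Therefore, $(3) \Rightarrow (1)$ and (W3) yield:

\begin{corollary}\label{c:hilbert}
If $\A$ is of type $I$, then $\iDP(\A,\ell_2) = \iFSS(\A,\ell_2) = \iSS(\A,\ell_2)$.
\end{corollary}

Theorem \ref{t:DP} holds for no other $C^*$-algebra:

\begin{proposition}\label{p:not I}
If $\A$ is not of type $I$, then $\iDP(\A,c_0) \not\subset \iFSS(\A,c_0)$.
\end{proposition}

\begin{proof}
Write the CAR algebra as $\mathcal{C} = \bigotimes_{n \geq 1} M_{2^n}$, and let $(\mathcal{R},\tau)$ be its weak closure in the tracial representation. Some $C^*$-subalgebra of $\A$ has a $*$-homomorphism onto $\mathcal{C}$. As $\mathcal{R}$ is injective, this map extends to a contraction $\Phi : \A \to \mathcal{R}$. By the Choi-Effros Theorem \cite{CE}, it has a contractive linear lifting $\sigma : \mathcal{C} \to \A$. So $\Phi\sigma x = x$ for $x \in \mathcal{C}$.

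In the $n$-th tensor factor, choose anticommuting self-adjoint unitaries $\gamma_{n1}, \ldots, \gamma_{nn}$ of trace zero, and put $\gamma_n(h) = \sum_i h_i\gamma_{ni}$. The $\gamma_{ni}$ are orthonormal in $L_2(\tau)$, so we can define
$$
T_0 : \mathcal{R} \to \Big(\sum_n \ell_2^n\Big)_{c_0} : x \mapsto \big( (\tau(x\gamma_{ni}))_{i=1}^n \big)_n .
$$
The target space embeds into $c_0$. For real $h$ we have $\gamma_n(h)^2 = \|h\|^2 1$, hence $\|\gamma_n(h)\| \leq \sqrt2\|h\|$ for complex $h$. Thus $T_0\Phi$ is bounded below by $1/\sqrt2$ on the $n$-dimensional space $\sigma\gamma_n(\ell_2^n)$, and is not finitely strictly singular.

It remains to show that $T_0$ is Dunford-Pettis. Suppose $(x_j)$ is weakly null in $\mathcal{R}$, and $\inf_j\|T_0x_j\| > 0$. After passing to a subsequence, we find $n_1<n_2<\ldots$ and real unit vectors $h_j$, such that $w_j = \gamma_{n_j}(h_j)$ satisfy $\inf_j|\tau(x_jw_j)| > 0$. The $w_j$ lie in different tensor factors, so they generate a commutative von Neumann algebra $\mathcal{B}$. Let $\mathcal{E}$ be the $\tau$-preserving conditional expectation onto $\mathcal{B}$. The sequence $(\mathcal{E}x_j)$ is weakly null in $\mathcal{B}$, so by (W4) it is norm null in $L_2(\tau)$. Hence $\tau(x_jw_j) = \tau((\mathcal{E}x_j)w_j) \to 0$, a contradiction.
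\end{proof}

\section{Subspaces of scattered $C^*$-algebras}\label{s:scat}

We now show that, in a scattered algebra, the alternative of \cite[Theorem 4.1]{OS} holds inside every subspace.

\begin{theorem}\label{t:scat}
For a $C^*$-algebra $\A$, the following are equivalent:
\begin{enumerate}
\item $\A$ is scattered.
\item Each subspace of $\A$ contains a copy of $c_0$ or $\ell_2$ which is complemented in $\A$.
\item $\A$ is subprojective.
\end{enumerate}
\end{theorem}

As in the commutative and vector-valued cases \cite{PS, GP}, we use transfinite induction. The next lemma lets us replace restrictions to open sets by multiplication operators.

\begin{lemma}\label{l:orth}
Suppose $J$ is a closed ideal of a $C^*$-algebra $\A$, and $E$ is a subspace of $\A$. Assume that the quotient map $\A \to \A/J$, and the maps $x \mapsto ex$ and $x \mapsto xe$ $(e \in J)$, are strictly singular on $E$. Then $E$ contains $c_0$.
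\end{lemma}

\begin{proof}
A finite sum of strictly singular operators is strictly singular. We can therefore choose, recursively, unit vectors $x_n \in E$ and elements $y_n \in J$ with
$$
\|x_n-y_n\| < 2^{-n}, \qquad \|y_m^*x_n\| + \|x_ny_m^*\| < 2^{-n} \quad (m<n).
$$
Then $\|y_n\| \leq 2$, and $\eta = \sum_{m \neq n} (\|y_m^*y_n\| + \|y_my_n^*\|)$ is finite. Expanding the square of $s_N = \sum_{n \leq N} y_n^*y_n$, we get $\|s_N\|^2 \leq 4\|s_N\| + 4\eta$. So $C = \sup_N\|s_N\| < \infty$. If $|a_n| \leq 1$, then $\|\sum_{n \leq N} a_ny_n\|^2 \leq C+\eta$. Thus the series $\sum_n x_n$ is weakly unconditionally Cauchy. It diverges, so $E$ contains $c_0$ by the Bessaga-Pe{\l}czy\'nski Theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:scat}]
$(2) \Rightarrow (3)$ is trivial. If $\A$ is not scattered, it contains $C[0,1]$. This space contains $\ell_2$ and has the DPP, hence is not subprojective. Subprojectivity passes to subspaces, so $(3) \Rightarrow (1)$.

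For $(1) \Rightarrow (2)$, call a Banach space $Y$ \emph{good} if each of its subspaces contains either $c_0$, or a copy of $\ell_2$ complemented in $Y$. Hilbert spaces are good, and so is $\{0\}$. We claim that a $C^*$-algebra $\mathcal{B}$ is good if it has a closed ideal $J$, and a set $D \subset J$ with dense linear span in $J$, such that:
\begin{enumerate}
\item[(a)] $\mathcal{B}/J$ is good;
\item[(b)] for $e \in D$, each of $e\mathcal{B}$ and $\mathcal{B}e$ lies in a good closed linear subspace of $\mathcal{B}$.
\end{enumerate}
Indeed, suppose a subspace $E \subset \mathcal{B}$ contains neither $c_0$ nor a complemented $\ell_2$. By Remark \ref{r:pull}, every operator from $\mathcal{B}$ to a good space is strictly singular on $E$. This covers the quotient map, and the multiplications by $e \in D$. As $\iSS$ is a closed linear space, it covers the multiplications by all $e \in J$. Lemma \ref{l:orth} now gives a contradiction.

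Taking $\mathcal{B} = J = \iK(H)$, with $D$ the set of rank one operators, we see that $\iK(H)$ is good. It follows by induction that all the ideals in \eqref{eq:series} are good. For the successor step, use $\mathcal{B} = J_{\alpha+1}$ and $J = D = J_\alpha$. For a limit ordinal $\alpha$, use $\mathcal{B} = J = J_\alpha$ and $D = \bigcup_{\beta<\alpha}J_\beta$. Thus $\A$ is good, and Lemma \ref{l:c0} yields (2).
\end{proof}

\section{Inclusions of operator ideals and classes of $C^*$-algebras}\label{s:incl}

We are ready for the classification. All the ideals below are taken in $B(\A)$.

\begin{theorem}\label{t:main}
An infinite dimensional $C^*$-algebra $\A$ falls into exactly one of the following cases.
\begin{enumerate}
\item $\A$ is scattered and has the DPP. Then
$$\iK = \iDP = \iFSS = \iSS = \iIN = \iWK .$$
\item $\A$ is scattered and fails the DPP. Then
$$\iK = \iDP \subsetneq \iFSS \subsetneq \iSS = \iIN \subsetneq \iWK .$$
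\item $\A$ has the DPP and is not scattered. Then
$$\iK \subsetneq \iDP = \iFSS = \iSS = \iWK \subset \iIN .$$
\item $\A$ is of type $I$, is not scattered, and fails the DPP. Then
$$\iK \subsetneq \iDP \subsetneq \iFSS \subsetneq \iSS \subsetneq \iIN \cap \iWK \subsetneq \iWK .$$
\item $\A$ is not of type $I$. Then neither of $\iDP$ and $\iFSS$ contains the other, both are proper subsets of $\iSS$, and
$$\iK \subsetneq \iDP \cap \iFSS, \qquad \iSS \subsetneq \iIN \cap \iWK \subsetneq \iWK .$$
\end{enumerate}
\end{theorem}

The five cases are exemplified by $c_0$, $\iK(\ell_2)$, $C[0,1]$, the Toeplitz algebra, and the CAR algebra. An infinite dimensional von Neumann algebra belongs to case (3) if it is of finite type $I$, and to case (5) otherwise.

\begin{proof}
By (W3), we always have $\iK \subset \iDP \cap \iFSS$ and $\iDP \cup \iFSS \subset \iSS \subset \iIN \cap \iWK$. The remaining inclusions come from three observations.

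(a) If $\A$ is scattered, then $\iDP = \iK$ by Rosenthal's $\ell_1$ Theorem. Moreover, $\iSS = \iIN$ by Theorem \ref{t:scat} and Remark \ref{r:pull}.

(b) If $\A$ is of type $I$, then $\iDP \subset \iFSS$ by Theorem \ref{t:DP}.

(c) If $\A$ has the DPP, then $\iWK \subset \iDP$, and $\A$ is of type $I$. By (b), $\iDP = \iFSS = \iSS = \iWK$.

Next we separate the ideals. The operators in (d)--(f) are variants of those used in \cite[Sections 3, 6 and 8]{OS}. Fix an isomorphic embedding $j : c_0 \to \A$, and let $\iota : \ell_2 \to c_0$ be the formal identity. It is finitely strictly singular \cite{Mil}, and not compact.

(d) Suppose $\A$ is not scattered, so that it contains $\ell_1$. By Grothendieck's Theorem, a quotient map $\ell_1 \to \ell_2$ is $2$-summing. Hence it extends to a $2$-summing surjection $q : \A \to \ell_2$ (see \cite{DJT}). By Pietsch factorization and (W4), $q$ is Dunford-Pettis and finitely strictly singular. Thus $j\iota q \in (\iDP \cap \iFSS) \setminus \iK$.

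(e) Suppose $\A$ fails the DPP. There are $i : \ell_2 \to \A$ and $P : \A \to \ell_2$ with $Pi = I$. Then $iP \in \iWK \setminus \iIN$, and $j\iota P \in \iFSS \setminus \iDP$. Let $\kappa$ be the formal identity from $\ell_2 = (\sum_n \ell_2^n)_2$ to $(\sum_n \ell_2^n)_{c_0}$, followed by an embedding into $c_0$. As $c_0$ does not contain $\ell_2$, we have $j\kappa P \in \iSS \setminus \iFSS$.

(f) Suppose $\A$ fails the DPP and is not scattered. Let $V : \ell_2 \to \A$ be an isomorphic embedding which factors through $C[0,1]$. Then $T = VP \in \iWK \setminus \iSS$. For $U \in B(\A)$, the operator $PUV$ on $\ell_2$ factors through $C[0,1]$, hence is compact. So $(UT)^2 = UV(PUV)P$ is compact, and $I+UT$ is Fredholm. Thus $T \in \iIN$.

(g) If $\A$ is not of type $I$, then $\iDP \not\subset \iFSS$, by Proposition \ref{p:not I} and composition with $j$.

Case (1) follows from (a) and (c), case (2) from (a) and (e), and case (3) from (c) and (d). Case (4) follows from (b) and (d)--(f), and case (5) from (d)--(g).
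\end{proof}

It remains to ask when $\iIN(\A) \subset \iWK(\A)$. This is known to hold for separable $C^*$-algebras and for von Neumann algebras, and to fail for $c_0 \oplus \ell_\infty$ \cite[Proposition 3.2 and Remark 3.3]{OS}. The arguments given there extend as follows.

\begin{proposition}\label{p:IN}
For a $C^*$-algebra $\A$, consider the statements:
\begin{enumerate}
\item Each copy of $c_0$ in $\A$ contains a copy of $c_0$ complemented in $\A$.
\item $\iIN(\A) \subset \iWK(\A)$.
\end{enumerate}
Then $(1) \Rightarrow (2)$, and the converse is true if $\A$ has a complemented copy of $c_0$. Furthermore, $(2)$ holds for every quotient of a von Neumann algebra by a norm closed ideal.
\end{proposition}

\begin{proof}
$(1) \Rightarrow (2)$ follows from (W1) and Remark \ref{r:pull}. Now suppose $P : \A \to c_0$ is a surjection, and the range of an embedding $V : c_0 \to \A$ contains no complemented copy of $c_0$. Then $T = VP$ is not weakly compact. For $U \in B(\A)$, the operator $PUV$ on $c_0$ is strictly singular. Otherwise it would be an isomorphism on a copy $F$ of $c_0$, and Sobczyk's Theorem and Remark \ref{r:pull} would make $V(F)$ complemented. So $(UT)^2$ is strictly singular, and $I+UT$ is Fredholm. Thus (2) fails.

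Finally, let $\pi : \M \to \A$ be a quotient map, with $\M$ a von Neumann algebra. If $T \in B(\A)$ is not weakly compact, then neither is $T\pi$. By (W1), $T\pi$ fixes $\ell_\infty$, hence so does $T$. Copies of $\ell_\infty$ are always complemented, so $T \notin \iIN(\A)$.
\end{proof}

Combining these results with Lemma \ref{l:c0}, we obtain an extension of \cite[Theorem 3.4]{OS}.

\begin{corollary}\label{c:four}
On a $C^*$-algebra $\A$, the ideals $\iFSS$, $\iSS$, $\iIN$, $\iWK$ are pairwise distinct if and only if $\A$ fails the DPP and is not scattered. If $\A$ is separable, or scattered, or a quotient of a von Neumann algebra, then they all coincide if and only if $\A$ has the DPP.
\end{corollary}

\begin{remark}\label{r:ZFC}
The statement ``$\iIN(\A) \subset \iWK(\A)$ for all $C^*$-algebras of density $\aleph_1$'' is independent of ZFC. Under the Continuum Hypothesis, $c_0 \oplus \ell_\infty$ is a counterexample. On the other hand, it is consistent that the splitting number exceeds $\aleph_1$, and then $[0,1]^{\aleph_1}$ is sequentially compact (see \cite{Bl}). In that case Lemma \ref{l:c0} applies to every space of density $\aleph_1$, and Proposition \ref{p:IN} gives the inclusion. We have no criterion covering all algebras without a complemented copy of $c_0$.
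\end{remark}

\section{A finitely strictly singular operator on $B(\ell_2)$}\label{s:example}

Proposition \ref{p:not I} leaves open the possibility that the implication $(3) \Rightarrow (1)$ of Theorem \ref{t:DP} holds for all $C^*$-algebras. We show that it fails, even for operators into a Hilbert space.

\begin{theorem}\label{t:example}
For $1<p<2$, there exist $T \in \iFSS(B(\ell_2),\ell_2)$ and $Y \in B(\ell_p,B(\ell_2))$ such that $TY$ is the formal identity $\ell_p \to \ell_2$. In particular, $Tu$ is compact for every $u \in B(\ell_2,B(\ell_2))$, but $T$ is not Dunford-Pettis.
\end{theorem}

The construction alternates direct and free products of groups. Direct products make $T$ more singular, while free products keep $Y$ bounded. Both estimates use Riesz products, a device borrowed from the theory of lacunary series.

Let $\Gamma_0$ be the free product of countably many copies of $\mathbb{Z}_2$. Below, $\Gamma$ is a group obtained from copies of $\Gamma_0$ by finitely many direct and free products. It is residually finite, and has a canonical set of generators of order two. Denote by $L(\Gamma)$ its von Neumann algebra, with the usual trace $\tau$.

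A \emph{system} on $\Gamma$ is a pair of sequences $g = (g_i)$ and $y = (y_i)$ of self-adjoint elements of $L(\Gamma)$ with trace zero, such that each $g_i$ is a finite real linear combination of generators, and, for some $\sigma > 0$,
$$
\tau(g_ig_j) = \tau(g_iy_j) = \delta_{ij}, \qquad \tau(y_iy_j) = \sigma^2\delta_{ij} .
$$
The operator $T_g : L(\Gamma) \to \ell_2 : x \mapsto (\tau(xg_i))_i$ is a contraction, and $T_gy_i = e_i$. For finitely supported real $h$, put $g(h) = \sum_i h_ig_i$. In a word which equals the identity, each generator occurs an even number of times, as one sees by abelianizing $\Gamma$. So the even moments of $g(h)$ are dominated by those of a Rademacher sum:
\begin{equation}\label{eq:moments}
\tau(g(h)^{2s}) \leq (2s-1)!!\,\|h\|^{2s} \qquad (s \in \mathbb{N}).
\end{equation}
For a sequence $y$ and $1 \leq q \leq 2$, let $N_q(y)$ be the least $C$ such that
$$
\Big\|\sum_i y_i \otimes b_i\Big\|_{\min} \leq C\Big(\sum_i\|b_i\|^q\Big)^{1/q}
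$$
for all finite families $(b_i)$ in any $C^*$-algebra. Note that $N_1(y) = \sup_i\|y_i\|$, and that $N_q(y)$ increases with $q$.

We need the operator-valued form of Voiculescu's inequality \cite{Voi, Ju, RX}. Suppose $X_j \in L(G_j) \otimes B(H)$ are annihilated by $\mathcal{E} = \tau \otimes \mathrm{id}$. Then, in $L(*_jG_j) \otimes B(H)$,
\begin{equation}\label{eq:free}
\Big\|\sum_jX_j\Big\| \leq \max_j\|X_j\| + \Big\|\sum_j\mathcal{E}(X_j^*X_j)\Big\|^{1/2} + \Big\|\sum_j\mathcal{E}(X_jX_j^*)\Big\|^{1/2}.
\end{equation}
In particular, taking $g_i = y_i$ to be the $i$-th generator of $\Gamma_0$ gives a system with $\sigma = 1$ and $N_2(y) \leq 3$.

Given a system on $\Gamma$ and $k,m \in \mathbb{N}$, define
$$
g_i' = k^{-1/2}\sum_{l=1}^k g_i^{(l)} \in L(\Gamma^k), \qquad
g_i'' = m^{-1/2}\sum_{j=1}^m (g_i')^{(j)} \in L\big(*_{j=1}^m\Gamma^k\big).
$$
The superscripts indicate copies in the factors of the direct and the free product, respectively.

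\begin{lemma}\label{l:step}
Suppose $1<q<2$, $0<\theta<1$, and $1/r = \theta + (1-\theta)/q$. Let $R \geq 4$, $k \in \mathbb{N}$, and $m = \lceil 4R^2k^{1-\theta} \rceil$. If $(g,y)$ is a system with $\sigma^2 \leq 2$ and $N_q(y) \leq 4$, then there is a system $(g'',y'')$, with parameter $\sigma''$, such that
$$
(\sigma'')^2 \leq \sigma^2 + 8R^{-4}, \qquad N_r(y'') \leq 1+2\sigma''.
$$
\end{lemma}

\begin{proof}
Put $\rho = 1/(R\sqrt{k})$, and
$$
U_i = \prod_{l=1}^k\big(1+\sqrt{-1}\,\rho\, y_i^{(l)}\big), \qquad
y_i' = R\,\mathrm{Im}\,U_i = R\sum_{|A| \text{ odd}} (-1)^{(|A|-1)/2}\rho^{|A|}\prod_{l \in A}y_i^{(l)},
$$
where $A \subset \{1,\ldots,k\}$. Terms with different sets $A$ are orthogonal in $L_2(\tau)$. Hence $\tau(y_i') = 0$, $\tau(g_i'y_j') = R\rho\sqrt{k}\,\delta_{ij} = \delta_{ij}$, and $\tau(y_i'y_j') = (\sigma'')^2\delta_{ij}$, where
$$
(\sigma'')^2 = R^2\sum_{\nu \text{ odd}}\binom{k}{\nu}(\rho\sigma)^{2\nu} \leq R^2\sinh(\sigma^2/R^2) \leq \sigma^2+8R^{-4}.
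$$

As $\|y_i\| \leq 4 \leq R$, each factor of $U_i$ has norm at most $(1+1/k)^{1/2}$. So all partial products have norm at most $2$, and $N_1(y') \leq 2R$. Furthermore,
$$
U_i - 1 = \sqrt{-1}\,\rho\sum_{l=1}^k y_i^{(l)}\prod_{l'<l}\big(1+\sqrt{-1}\,\rho\,y_i^{(l')}\big).
$$
In the $l$-th summand, the product lies in the first $l-1$ tensor factors, and can be absorbed into the coefficient $b_i$. Thus $N_q((U_i-1)_i) \leq 8k\rho$, and likewise for $(U_i^*-1)_i$. It follows that $N_q(y') \leq 8\sqrt{k} \leq 2R\sqrt{k}$. Complex interpolation between vector-valued $\ell_1$ and $\ell_q$ gives
$$
N_r(y') \leq 2Rk^{(1-\theta)/2} \leq \sqrt{m}.
$$
Now set $y_i'' = m^{-1/2}\sum_j(y_i')^{(j)}$. The inner products are unchanged, so $(g'',y'')$ is a system. Apply \eqref{eq:free} to $X_j = m^{-1/2}\sum_i(y_i')^{(j)} \otimes b_i$. The first term on the right is at most $(\sum_i\|b_i\|^r)^{1/r}$. Each of the other two is at most $\sigma''(\sum_i\|b_i\|^2)^{1/2}$, and $r<2$.
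\end{proof}

To measure the singularity of $T \in B(X,\ell_2)$, let
$$
t_n(T) = \sup_{u,w}\frac1n\Big|\sum_{a=1}^n\langle Tue_a,we_a\rangle\Big|.
$$
Here $u : \ell_2^n \to X$ and $w : \ell_2^n \to \ell_2$ run over all contractions, and the pairing is bilinear. Clearly $t_n$ is a seminorm, and $t_n(TS) \leq t_n(T)\|S\|$. If $T$ is bounded below by $\vr$ on an $n$-dimensional space $F$, then $t_n(T) \geq \vr$. To see this, take an orthonormal basis $(h_a)$ of $T(F)$, and put $ue_a = \vr(T|_F)^{-1}h_a$ and $we_a = \overline{h_a}$. Therefore, $\inf_nt_n(T) = 0$ implies that $T$ is finitely strictly singular.

\begin{lemma}\label{l:riesz}
For $0<\theta<1$ there is a constant $C_\theta$ such that, for every system $(g,y)$, every $k$, and $n = 2^k$, we have $t_n(T_{g'}) \leq C_\theta k^{\theta/4-1/2}$.
\end{lemma}

\begin{proof}
Fix contractions $u$ and $w$. At the cost of a factor $2$, we may assume that the vectors $we_a$ are real. By approximation, we may also assume that they are finitely supported. Put $c = k^{-\theta/4}$ and $s = \lceil 2/\theta \rceil$, so that $c^{2s} \leq 1/k$. Let $z$ be uniformly distributed on $\{\pm n^{-1/2}\}^n$, and write
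$$
W(z) = \prod_{l=1}^k\big(1+c\,g(wz)^{(l)}\big) = 1 + c\sqrt{k}\,g'(wz) + V(z).
$$
Here $V(z)$ is the sum of the terms $c^{|A|}\prod_{l \in A}g(wz)^{(l)}$ with $|A| \geq 2$. We have $|1+t| \leq 1+t+2t^{2s}$ for real $t$. By \eqref{eq:moments},
$$
\|W(z)\|_{L_1(\tau)} \leq \big(1+2(2s-1)!!/k\big)^k \leq B_\theta := \exp\big(2(2s-1)!!\big).
$$
As $\|uz\| \leq 1$, $\E z_a = 0$ and $\E z_az_b = \delta_{ab}/n$, averaging $\tau((uz)W(z))$ gives
\begin{equation}\label{eq:avg}
\frac{c\sqrt{k}}{n}\Big|\sum_a\tau\big((ue_a)\,g'(we_a)\big)\Big| \leq B_\theta + \sum_a\|\E z_aV(z)\|_{L_2(\tau)}.
\end{equation}

The terms of $V$ with different sets $A$ lie in orthogonal subspaces. Also, the map $h_1 \otimes \cdots \otimes h_\nu \mapsto g(wh_1) \otimes \cdots \otimes g(wh_\nu)$ is a contraction from the Hilbert tensor power of $\mathbb{R}^n$ into $L_2(\tau)$. If $z'$ is an independent copy of $z$, we obtain
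$$
\sum_a\|\E z_aV(z)\|_{L_2(\tau)}^2 \leq \sum_{\nu=2}^k\binom{k}{\nu}\sum_a\|\E z_az^{\otimes\nu}\|^2 = \sum_{\nu=2}^k\binom{k}{\nu}\E\langle z,z'\rangle^{\nu+1}.
$$
The term with $\nu=2$ vanishes. For $\nu \geq 3$, the expectation is at most $\E\langle z,z'\rangle^4 \leq 3/n^2$. By the Cauchy-Schwarz inequality, the last sum in \eqref{eq:avg} is at most $(3 \cdot 2^k/n)^{1/2} = \sqrt3$. Thus $C_\theta = 2(B_\theta+\sqrt3)$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:example}]
Fix $p = p_0<p_1<p_2<\ldots<2$. For $d \geq 1$, define $\theta_d \in (0,1)$ by $1/p_{d-1} = \theta_d+(1-\theta_d)/p_d$, and put $R_d = 2^{d+1}$. Choose integers $k_d$ recursively, with $m_d = \lceil 4R_d^2k_d^{1-\theta_d} \rceil$, so that
\begin{equation}\label{eq:choice}
\mu_d^{1/2}\,C_{\theta_d}\,k_d^{\theta_d/4-1/2} \leq 1/d, \qquad \text{where } \mu_d = m_1k_1 \cdots m_{d-1}k_{d-1}m_d .
\end{equation}
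This is possible: once the earlier parameters are fixed, the left side is $O(k_d^{-\theta_d/4})$.

Fix $D \in \mathbb{N}$. Start with the above system on $\Gamma_0$, and apply Lemma \ref{l:step} with $(q,\theta,R,k) = (p_d,\theta_d,R_d,k_d)$ for $d = D, D-1, \ldots, 1$, in this order. The hypotheses hold at each step, since $1+8\sum_dR_d^{-4}<2$ and $1+2\sqrt2<4$. We arrive at a system $(g,y)$ on a group $\Gamma_D$, with $N_p(y) \leq 4$. Let $T_D = T_g$. Let $Y_D : \ell_p \to L(\Gamma_D)$ take $e_i$ to $y_i$. Then $\|Y_D\| \leq 4$, and $T_DY_D$ is the formal identity.

Let $d \leq D$. The group $\Gamma_D$ contains $\mu_d$ copies of the direct power formed at step $d$, and $g_i$ is $\mu_d^{-1/2}$ times the sum of the corresponding copies of $g_i'$. So $T_D$ is $\mu_d^{-1/2}$ times a sum of $\mu_d$ operators $T_{g'}\mathcal{E}$, where each $\mathcal{E}$ is a conditional expectation onto a subgroup algebra. By Lemma \ref{l:riesz} and \eqref{eq:choice},
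\begin{equation}\label{eq:uniform}
t_{n_d}(T_D) \leq 1/d \qquad (n_d = 2^{k_d},\ D \geq d).
\end{equation}

It remains to pass to $B(\ell_2)$. As $\Gamma_D$ is residually finite, $L(\Gamma_D)$ embeds, preserving the trace, into a tracial ultraproduct $\mathcal{Q}_D$ of matrix algebras. Let $\mathcal{E}_D : \mathcal{Q}_D \to L(\Gamma_D)$ be the conditional expectation, and let $\pi_D : \M_D \to \mathcal{Q}_D$ be the quotient map, where $\M_D$ is the $\ell_\infty$ sum of the matrix algebras. The kernel of $\pi_D$ is an $M$-ideal. Operators from a separable space with the metric approximation property can be lifted through an $M$-ideal with the same norm \cite[Theorem II.2.1]{HWW}. So there is $\tilde Y_D : \ell_p \to \M_D$ with $\pi_D\tilde Y_D = Y_D$ and $\|\tilde Y_D\| \leq 4$.

Put $\M = (\sum_D\M_D)_\infty$, fix a free ultrafilter $\mathcal{U}$ on $\mathbb{N}$, and define
$$
Y : \ell_p \to \M : a \mapsto (\tilde Y_Da)_D, \qquad
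T : \M \to \ell_2 : (x_D) \mapsto \text{weak-}\lim_{\mathcal{U}}T_D\mathcal{E}_D\pi_Dx_D .
$$
Then $TY$ is the formal identity. By \eqref{eq:uniform}, $t_{n_d}(T) \leq 1/d$ for all $d$, so $T$ is finitely strictly singular. Finally, $\M$ is a countable $\ell_\infty$ sum of matrix algebras, hence is complemented in $B(\ell_2)$ as a block diagonal subalgebra. Composing $T$ with the projection onto $\M$ completes the construction. The sequence $(Ye_i)$ is weakly null and $\|TYe_i\| = 1$, so $T$ is not Dunford-Pettis.
\end{proof}

A von Neumann algebra which is not of finite type $I$ contains a complemented copy of $B(\ell_2)$ (see the proof of \cite[Theorem 3.4]{OS}). Together with Corollary \ref{c:hilbert}, this gives:

\begin{corollary}\label{c:vN}
A von Neumann algebra $\A$ is of finite type $I$ if and only if $\iSS(\A,\ell_2) = \iDP(\A,\ell_2)$, and if and only if $\iFSS(\A,\ell_2) \subset \iDP(\A,\ell_2)$.
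\end{corollary}

\section{Products of strictly singular operators}\label{s:prod}

By \cite[Proposition 8.2]{OS}, the product of two strictly singular operators on $\A$ is compact if $\A$ has the DPP, or is a $c_0$ sum of algebras $\iK(H)$. It need not be compact if $\A$ fails the DPP and is not scattered. We settle the remaining case.

\begin{proposition}\label{p:prod}
For a $C^*$-algebra $\A$, the following are equivalent:
\begin{enumerate}
\item $\A$ is scattered or has the DPP.
\item The product of any two strictly singular operators on $\A$ is compact.
\item $\iSS(\A) \subset \iSCS(\A)$.
\end{enumerate}
If $\A$ is scattered, then $\iSS(\A) = \iSCS(\A) = \iIN(\A)$. If $\A$ is of type $I$, then the product of any three strictly singular operators on $\A$ is compact.
\end{proposition}

\begin{proof}
Suppose $\A$ is of type $I$, $S \in \iSS(\A)$, and $W \in \iWK(\A,X)$. For $u \in B(\ell_2,\A)$, the operator $Su$ is strictly singular, so $WSu$ is compact by Lemma \ref{l:l2}. By Theorem \ref{t:DP}, $WS$ is Dunford-Pettis. Strictly singular operators on $\A$ are weakly compact, and the last assertion follows.

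If (1) holds, then $WS$ is even compact. For scattered $\A$ this is because $\A$ does not contain $\ell_1$. If $\A$ has the DPP, it is because $W$ is Dunford-Pettis and $S$ is weakly compact. This proves (2). Next, suppose $Q : \A \to Z$ is a quotient map and $QS$ is onto. Then $Z$ is reflexive, so we may take $W = Q$. Hence $Z$ is finite dimensional, which proves (3). For scattered $\A$, Theorem \ref{t:main} now gives $\iSS(\A) \subset \iSCS(\A) \subset \iIN(\A) = \iSS(\A)$.

If (1) fails, use the notation of parts (d) and (e) in the proof of Theorem \ref{t:main}. The operator $S = iq$ is strictly singular and $PS = q$ is onto, so (3) fails. Also, $(j\iota P)S = j\iota q$ is not compact, so (2) fails.
\end{proof}

\begin{remark}
We do not know whether the product of three strictly singular operators on $B(\ell_2)$ must be compact. Theorem \ref{t:example} shows that the above argument does not apply there. Nor do we know whether Theorem \ref{t:example} holds with the CAR algebra in place of $B(\ell_2)$.
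\end{remark}

\end{document}
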